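# The edge trace formula for metric graphs from one Parseval identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borthwick, Harrell and Jones expressed a heat sum of squared eigenfunction amplitudes on one edge of a compact metric graph as a sum over closed paths, up to an undetermined constant. We give a short self-contained proof: the Laplace transform of their formula is Parseval's identity for one piecewise exponential function. The proof uses no heat kernel and no spectral asymptotics. It also determines the constant in terms of an effective resistance.

## 1. The theorem

Let $G$ be a compact connected metric graph of total length $L$. Loops and multiple edges are allowed. The Kirchhoff–Neumann Laplacian is the operator of the form $\int_G|u'|^2$ on $H^1(G)$. Its eigenfunctions are continuous, and their outward derivatives at each vertex sum to zero.

Let $(\psi_j)_{j\ge1}$ be any real orthonormal eigenbasis, with eigenvalues $\lambda_j=\sigma_j^2$. Here $\psi_1=L^{-1/2}$, $\sigma_1=0$, and $\sigma_j>0$ for $j\ge2$. On an edge $\mathbf e$ write
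$$
\psi_j(x)=b_j(\mathbf e)\cos(\sigma_jx+\phi_j).
$$
For $j=1$ we take $\phi_1=0$. Another choice would change only the constant in the theorem.

A *bond* is an oriented edge. Let $B$ be the set of bonds. A bond $p$ has length $\ell_p$ and reverse $\bar p$, and $p\to v$ means that $p$ ends at the vertex $v$. The scattering matrix is
$$
S_{qp}=\begin{cases}\dfrac{2}{\deg v}-\delta_{q,\bar p}&\text{if $p$ ends and $q$ starts at the same vertex $v$,}\\[2mm] 0&\text{otherwise.}\end{cases}
$$
It satisfies $S_{\bar p\bar q}=S_{qp}$. It is also orthogonal: at a vertex of degree $d$, pairing each incoming bond with its reverse identifies the corresponding block with the reflection $\frac2dJ-I$, where $J$ is the all-ones matrix.

A *closed path* is a sequence of bonds $\gamma=(p_1,\dots,p_n)$ in which $p_{i+1}$ starts where $p_i$ ends, with $p_{n+1}=p_1$. Its length and weight are
$$
\ell(\gamma)=\sum_{i=1}^n\ell_{p_i},\qquad \alpha(\gamma)=\prod_{i=1}^nS_{p_{i+1}p_i}.
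$$
Let $\mathcal P_{\mathbf e}$ consist of the closed paths whose first bond is an orientation of $\mathbf e$, together with one trivial path of length $0$ and weight $1$. These are the weights used in the proof of [BHJ, Theorem 5.2], where each path is weighted from a base point interior to $\mathbf e$.

Finally, let $R_{\mathbf e}$ be the effective resistance between the ends of $\mathbf e$ in $G\setminus\mathbf e$. This is the least energy $\sum_{\mathbf f\ne\mathbf e}\ell_{\mathbf f}|I_{\mathbf f}|^2$ of a unit flow $I$ from one end to the other that avoids $\mathbf e$. It is $0$ for a loop and $\infty$ for a bridge.

**Theorem (edge trace formula).** *For every edge $\mathbf e$ and every $t>0$,*
$$
\frac12\sum_{j=1}^\infty b_j(\mathbf e)^2e^{-\lambda_jt}
=\frac1{\sqrt{4\pi t}}\sum_{\gamma\in\mathcal P_{\mathbf e}}\alpha(\gamma)e^{-\ell(\gamma)^2/4t}+c_{\mathbf e}.\tag{1}
$$
*Both series converge absolutely, and*
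$$
c_{\mathbf e}=-\frac1{2(\ell_{\mathbf e}+R_{\mathbf e})}.\tag{2}
$$

## 2. Previous work and what is new

Formula (1), with an unspecified constant, is due to Borthwick, Harrell and Jones [BHJ, Theorem 5.2]. Theirs is the only proof I know of.

That proof rests on the path expansion of the heat kernel, a theorem of Roth [R] and Kostrykin–Potthoff–Schrader [KPS]. It splits both the path expansion and the eigenfunction expansion of the diagonal kernel into two parts, and compares them by applying $\partial_t-\frac14\partial_x^2$ term by term. The differentiation is justified by Weyl's law and a mean value asymptotic for $b_j(\mathbf e)^2$. The latter is derived from small-time heat asymptotics and Karamata's Tauberian theorem.

This paper makes two contributions.

1. **A proof that uses none of those ingredients.** Its main computation is one integration by parts. Its only inputs beyond calculus are the spectral theorem and uniqueness of the Laplace transform. Convergence of the spectral series comes from Parseval's identity itself. The path expansion of the heat kernel becomes a by-product (Section 4).
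2. **The value (2) of the constant**, which [BHJ] leaves undetermined.

The objects in the proof are standard. Bond scattering is the formalism of Kottos and Smilansky [KS]. The waves below are eigenfunctions of a first-order operator of the kind studied by Carlson [C] and Exner [E]. The pairing of $\psi_j$ with $\psi_j'$ is familiar from index theory on graphs [FKW]. Geometric series in the scattering matrix are used for heat kernels in [KPS] and for spectral averages of bond amplitudes in [GKP, §3.4]. The number $1/(\ell_{\mathbf e}+R_{\mathbf e})$ is the edge density of the canonical measure of Chinburg and Rumely [CR]. Its description by projection onto circulations is also known; see [SW].

## 3. Proof

We work in the complex Hilbert space $\mathcal H=\bigoplus_{p\in B}L^2(0,\ell_p)$. Inner products are linear in the first argument. If $F\in\mathcal H$ has smooth components, let $F(0),F(\ell)\in\mathbb C^B$ be its vectors of initial and final values. Call $\Phi\in\mathcal H$ a *wave of frequency* $k\in\mathbb R$ if
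$$
\Phi'=ik\Phi\quad\text{on each bond},\qquad \Phi(0)=S\Phi(\ell).
$$

### Step 1. An orthonormal basis of waves

Call $F$ *even* if $F_{\bar p}(x)=F_p(\ell_p-x)$ for all $p$, and *odd* if $F_{\bar p}(x)=-F_p(\ell_p-x)$ for all $p$. These two subspaces are orthogonal complements. The even elements are the functions on $G$, with each edge counted twice in the norm. Their derivatives are odd.

A *circulation* is an odd $z$ that is constant on each bond and satisfies $\sum_{p\to v}z_p=0$ at every vertex. Let $z^1,\dots,z^g$ be an orthonormal basis of the circulations. We claim that
$$
\frac{\psi_1}{\sqrt2},\qquad
\Phi_j^\pm=\frac12\Big(\psi_j\mp\frac{i\psi_j'}{\sigma_j}\Big)\quad(j\ge2),\qquad
z^1,\dots,z^g\tag{3}
$$
is an orthonormal basis of $\mathcal H$ consisting of waves, of frequencies $0$, $\pm\sigma_j$ and $0$ respectively.

*They are waves.* On each bond, $\Phi_j^\pm=\frac12b_je^{\pm i(\sigma_jx+\phi_j)}$. If $q$ starts at $v$, then
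$$
(SF(\ell))_q=\frac2{\deg v}\sum_{p\to v}F_p(\ell_p)-F_{\bar q}(\ell_q).
$$
For $F=\psi_j$ this equals $2\psi_j(v)-\psi_j(v)=F_q(0)$. For $F=\psi_j'$ or a circulation, the sum vanishes and oddness again gives $F_q(0)$.

*They are orthonormal.* This follows from $\int_G\psi_i\psi_j=\delta_{ij}$, from $\int_G\psi_i'\psi_j'=\lambda_j\delta_{ij}$, and from the identity
$$
\langle z,u'\rangle=2\sum_v\overline{u(v)}\sum_{p\to v}z_p,\tag{4}
$$
which holds for $u\in H^1(G)$ and every odd $z$ that is constant on bonds.

*They are complete.* Let $z$ be orthogonal to all of (3). Then $z$ is orthogonal to every $\psi_j$, so it is odd. It is also orthogonal to every $\psi_j'$. The $\psi_j$ span a dense subspace of the form domain $H^1(G)$, so $\langle z,u'\rangle=0$ for all $u\in H^1(G)$. Taking $u$ supported inside an edge shows that $z$ is constant on bonds. By (4), $z$ is a circulation, and hence $z=0$.

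### Step 2. Parseval's identity

Let $a$ be an orientation of $\mathbf e$, with coordinate vector $\delta_a\in\mathbb R^B$. For $\kappa>0$ put $D=\operatorname{diag}(e^{-\kappa\ell_p})$, so that $\|SD\|<1$. Define
$$
w=\sum_{n\ge0}(SD)^n\delta_a,\qquad F_p(x)=w_pe^{-\kappa x}.
$$
Then $F'=-\kappa F$, $F(0)=w$ and $SF(\ell)=SDw=w-\delta_a$. Since $S$ is orthogonal, integration by parts gives
$$
\langle F',\Phi\rangle+\langle F,\Phi'\rangle
=\langle w-\delta_a,S\Phi(\ell)\rangle-\langle w,\Phi(0)\rangle
$$
for every $\Phi$ with smooth components. Take first a wave $\Phi$ of frequency $k$, and then $\Phi=F$. The results are
$$
\langle F,\Phi\rangle=\frac{\overline{\Phi_a(0)}}{\kappa+ik},
\qquad
\|F\|^2=\frac{|w|^2-|w-\delta_a|^2}{2\kappa}=\frac{2w_a-1}{2\kappa}.
$$
Parseval's identity for $F$ in the basis (3) therefore reads
$$
\frac12\sum_{j\ge1}\frac{b_j(\mathbf e)^2}{\kappa^2+\lambda_j}
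=\frac{2w_a-1}{2\kappa}+\frac{c_{\mathbf e}}{\kappa^2},
\qquad\text{where}\quad c_{\mathbf e}:=-\sum_{m=1}^g|z^m_a|^2.\tag{5}
$$

Multiplying out $(SD)^n$ shows that $w_a-1$ is the sum of $\alpha(\gamma)e^{-\kappa\ell(\gamma)}$ over the closed paths with first bond $a$. Those with first bond $\bar a$ give the same sum, by the reversal $(a,p_2,\dots,p_n)\mapsto(\bar a,\bar p_n,\dots,\bar p_2)$. Thus
$$
2w_a-1=\sum_{\gamma\in\mathcal P_{\mathbf e}}\alpha(\gamma)e^{-\kappa\ell(\gamma)}\tag{6}
$$
for large $\kappa$. This series converges absolutely once $|B|e^{-\kappa\min_p\ell_p}<1$, because $|\alpha|\le1$ and at most $|B|^n$ paths have $n$ bonds.

### Step 3. Inverting the Laplace transform

For $\lambda,s\ge0$ we have the classical integrals
$$
\int_0^\infty e^{-\kappa^2t}e^{-\lambda t}\,dt=\frac1{\kappa^2+\lambda},
\qquad
\int_0^\infty e^{-\kappa^2t}\,\frac{e^{-s^2/4t}}{\sqrt{4\pi t}}\,dt=\frac{e^{-\kappa s}}{2\kappa}.
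$$
The series in (5) and (6) converge absolutely for large $\kappa$. By Fubini–Tonelli, both series in (1) converge absolutely for almost every $t$ and can be transformed term by term. Since $e^{-\lambda t}$ and $e^{-s^2/4t}$ are monotone in $t$, they then converge absolutely and locally uniformly on all of $(0,\infty)$.

The two sides of (1) are therefore continuous. By (5) and (6), their Laplace transforms converge absolutely and agree for all large arguments. Uniqueness of the Laplace transform [W, Chapter II] gives (1). This proves the theorem of [BHJ] in full.

### The value of the constant

By (5), $-c_{\mathbf e}$ is the squared norm of the functional $z\mapsto z_a$ on circulations. It is therefore the reciprocal of $\min\{\|z\|^2:z_a=1\}$, with $\min\emptyset=\infty$.

A circulation with $z_a=1$ is the same thing as a unit flow $I$ in $G\setminus\mathbf e$ from the end of $a$ back to its start, and
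$$
\|z\|^2=2\Big(\ell_{\mathbf e}+\sum_{\mathbf f\ne\mathbf e}\ell_{\mathbf f}|I_{\mathbf f}|^2\Big).
$$
The minimum is $2(\ell_{\mathbf e}+R_{\mathbf e})$, which proves (2). $\qquad\blacksquare$

## 4. Examples and by-products

Nothing in this section is needed for the proof above.

**Circle and interval.** If $G$ is a single loop, then $c_{\mathbf e}=-1/(2L)$, and (1) is Jacobi's identity
$$
\frac1L\sum_{n\in\mathbb Z}e^{-(2\pi n/L)^2t}=\frac1{\sqrt{4\pi t}}\sum_{n\in\mathbb Z}e^{-(nL)^2/4t}.
$$
If $G$ is an interval, then $c_{\mathbf e}=0$, and (1) is the same identity with $2L$ in place of $L$. In general, $c_{\mathbf e}=0$ exactly when $\mathbf e$ is a bridge.

**Roth's trace formula [R].** Let $G$ have $V$ vertices and $E$ edges, so that $g=E-V+1$. For $j\ge2$,
$$
\sum_{\mathbf e}\ell_{\mathbf e}b_j(\mathbf e)^2=\int_G\big(\psi_j^2+(\psi_j')^2/\lambda_j\big)=2.
$$
For $j=1$ the left side is $1$. By (5), $\sum_{\mathbf e}\ell_{\mathbf e}c_{\mathbf e}=-\frac12\sum_m\|z^m\|^2=-g/2$. Multiplying (1) by $\ell_{\mathbf e}$ and summing over edges gives
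$$
\sum_je^{-\lambda_jt}=\frac L{\sqrt{4\pi t}}+\frac{V-E}2+\frac1{\sqrt{4\pi t}}\sum_{\gamma=(p_1,\dots,p_n)}\ell_{p_1}\alpha(\gamma)e^{-\ell(\gamma)^2/4t},
$$
where the last sum is over all nontrivial closed paths.

**The path expansion of the heat kernel.** Let $u,v$ be any points of $G$. We may assume they are vertices, since inserting a vertex of degree two does not change the Laplacian. Put $M=\sum_{n\ge1}(SD)^n$. Step 2 works with any $\xi\in\mathbb R^B$ in place of $\delta_a$, and gives
$$
\sum_\Phi\frac{|\langle\xi,\Phi(0)\rangle|^2}{\kappa^2+k_\Phi^2}
=\frac{|\xi|^2+2\langle M\xi,\xi\rangle}{2\kappa},\tag{7}
$$
where $\Phi$ runs over (3) and $k_\Phi$ is its frequency.

Let $\xi_v$ equal $2/\deg v$ on the bonds starting at $v$, and $0$ elsewhere. For the three kinds of wave in (3), $\langle\xi_v,\Phi(0)\rangle$ equals $\sqrt2\,\psi_1(v)$, $\psi_j(v)$ and $0$ respectively. Each column of $S$ sums to $1$, so for large $\kappa$,
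$$
\langle M\xi_u,\xi_v\rangle=\sum_{\gamma:u\to v}\tilde\alpha(\gamma)e^{-\kappa\ell(\gamma)},
\qquad
\tilde\alpha(p_1,\dots,p_n)=\frac4{\deg u\,\deg v}\prod_{i=1}^{n-1}S_{p_{i+1}p_i}.
$$
This sum runs over the nontrivial paths from $u$ to $v$, and it is symmetric in $u,v$ by reversal. Polarizing (7) and inverting as in Step 3 yields
$$
\sum_je^{-\lambda_jt}\psi_j(u)\psi_j(v)
=\frac1{\sqrt{4\pi t}}\Big(\frac{2\delta_{uv}}{\deg v}+\sum_{\gamma:u\to v}\tilde\alpha(\gamma)e^{-\ell(\gamma)^2/4t}\Big).
$$
This is the expansion of [R] and [KPS], including its extension to vertices in [BHJ, Proposition 2.1]. It is the result from which the earlier proof of (1) starts.
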